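# The Morse index bounds the fractal dimension of invariant sets of reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prizzi proved that compact invariant sets of subcritical reaction–diffusion equations on arbitrary open subsets of $\mathbb R^3$ have finite Hausdorff dimension. We first extend this to box dimension and to critical growth, with the best bound that volume contraction can give. We then go below that bound. If the nonlinearity is analytic, or is smooth with a totally disconnected set of equilibria, the box dimension is at most the largest Morse index plus nullity of an equilibrium. No transversality is assumed. This gives the exact dimension of the Chafee–Infante attractor on every bounded domain. It also answers, for smooth nonlinearities in space dimension at most three, a question of Ilyin, Kostianko and Zelik on damped wave equations.

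## 1. Results

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be an arbitrary open set, and consider
$$u_t=\Delta u+g(x,u),\qquad u(t)\in H^1_0(\Omega).\tag{1}$$
The function $g(x,s)$ is measurable in $x$ and $C^2$ in $s$. Primes denote $s$-derivatives.

A *compact invariant set* is a nonempty compact set $\mathcal I\subset H_0^1$ through each point of which passes a weak solution $u\in C(\mathbb R;H^1_0)$ with values in $\mathcal I$. Let $Z$ be the set of equilibria in $\mathcal I$.

Put $L_u=-\Delta-g'(x,u(x))$, with Dirichlet conditions. Let $U=L^\sigma_{\rm u}$ be the space with norm $\sup_y\|V\|_{L^\sigma(\Omega\cap B(y,1))}$. Our standing assumptions on (1) are the following.

**(H1)** $g'(\cdot,0)\in L^\sigma_{\rm u}$ for some finite $\sigma>\max(1,N/2)$, and $L_0$ has no essential spectrum in $(-\infty,0]$.

**(H2)** One of the following holds.

* (a) $N=3$, $g(\cdot,0)\in L^q$ with $6/5<q\le2$, and $|g''(x,s)|\le C(1+|s|^3)$.
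* (b) $N$ is arbitrary, $g(\cdot,0)\in L^2$, $\mathcal I$ is bounded in $L^\infty$, and $g''$ is bounded on each set $\Omega\times[-R,R]$.

We call $g$ *smooth* if $|\partial_s^kg(x,s)|\le C_k(1+s^4)$ for all $k\ge2$, and *analytic* if one can take $C_k=C^kk!$. In case (b) these bounds are required only on bounded $s$-intervals, with constants depending on the interval.

Let $\mu_1(u)\le\mu_2(u)\le\cdots$ be the min–max values of $L_u$. For $d=n+s$ with $n$ an integer and $0\le s<1$, put $\Sigma_d=\mu_1+\dots+\mu_n+s\mu_{n+1}$. For $z\in Z$ define
$$i(z)=\#\{j:\mu_j(z)<0\},\quad m(z)=\#\{j:\mu_j(z)\le0\},\quad d_L(z)=\max\{d\ge0:\Sigma_d(z)\le0\}.$$
These are the Morse index, the index plus nullity, and the Lyapunov dimension of $z$.

We write $\dim_H$ for Hausdorff dimension and $\dim_B\ge\dim_H$ for upper box (fractal) dimension. For $\mathcal I$, each of them is the same in the metrics of $L^2$, $H_0^1$ and $H^1_0\cap L^\infty$ (see §3).

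### 1.2 What was known

Prizzi [P], extending [AMR], treats $g=f-\beta u$. His hypotheses imply (H1) and (H2a), with an exponent $\gamma<3$ in place of $3$. He proves $\dim_H\mathcal I\le d$ for an integer $d$ chosen so that $\Sigma_d>0$ on all of $\mathcal I$. His explicit eigenvalue count requires a regular boundary.

His method is volume contraction [T]. By Hunt [H] and Chepyzhov–Ilyin [CI], this method also bounds $\dim_B$. It can never give less than $\sup_Zd_L$. For gradient damped wave equations, Ilyin, Kostianko and Zelik [IKZ] express its optimal output through the spectra of the equilibria.

For the attractor of a gradient system with hyperbolic equilibria, $\dim_H=\max i(z)$ by Babin and Vishik [BV]. That argument uses countable stability of $\dim_H$, which fails for $\dim_B$. The bound for $\dim_B$ in [BCCL] involves a Lipschitz constant and a rate of attraction as well as the indices. For scalar equations on an interval, the exact value follows from Sturm theory [B].

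Estimating $\dim_B$ in the gradient case is left open in [IKZ, §§1, 6]. There $\dim_H$ stays bounded as the damping $\gamma$ tends to $0$, while the upper bound for $\dim_B$ is $C/\gamma$. The obstacle is nontransversal intersection of stable and unstable manifolds. Indeed [IKZ] reports examples of such attractors with $\dim_B>\dim_H$. We show that this phenomenon is excluded by $C^\infty$ smoothness.

### 1.3 What is new

The first theorem contains Prizzi's. It gives box dimension, allows critical growth, involves only the equilibria, and needs no boundary regularity.

**Theorem 1.** For every $\lambda>0$,
$$\dim_B\mathcal I\le\sup_{z\in Z}d_L(z)\le\frac{L_{1,N}}{\lambda}\sup_{z\in Z}\int_\Omega\big(g'(x,z)+\lambda\big)_+^{1+N/2}dx,$$
and the middle term is finite. Here $L_{1,N}$ is the Lieb–Thirring constant.

The main result goes beyond volume contraction.

**Theorem 2.** Suppose that $g$ is analytic, or that $g$ is smooth and $Z$ is totally disconnected (for example, finite). Then
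$$\boxed{\ \dim_B\mathcal I\le\max_{z\in Z}m(z).\ }$$
Consequently:

1. If $N\ge3$, then $\dim_B\mathcal I\le L_{0,N}\sup_{z\in Z}\int_\Omega g'(x,z)_+^{N/2}dx$, where $L_{0,N}$ is the Cwikel–Lieb–Rozenblum constant.
2. If $\mathcal I$ is the global attractor and all equilibria are nondegenerate, then $\dim_B\mathcal I=\dim_H\mathcal I=\max_Z i(z)$.

If $\mu_1(z)<0$, then $m(z)<d_L(z)$, and the ratio can be arbitrarily large. Indeed, if the essential spectrum starts at $\lambda_*$, then $d_L(z)\ge|\mu_1(z)|/\lambda_*$, even when $m(z)=1$.

**Corollary 3.** Let $\Omega\subset\mathbb R^N$ be any bounded connected open set, with Dirichlet eigenvalues $\lambda_j$. For every $\lambda>0$, the global attractor $\mathcal A$ of $u_t=\Delta u+\lambda u-u^3$ satisfies
$$\dim_B\mathcal A=\dim_H\mathcal A=\#\{j:\lambda_j<\lambda\}.$$

By Weyl's law, any volume contraction bound exceeds this value by a factor of at least $(1+2/N)^{N/2}+o(1)$ as $\lambda\to\infty$.

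These results follow from an abstract theorem. Let $K$ be a compact subset of a Banach space $X$, and let $S$ map a neighbourhood of $K$ into $X$, with $S(K)=K$. Call a fixed point $z\in K$ a *source* if there are $C,\gamma,\eta>0$ such that every orbit $u_0,\dots,u_n$ in $K\cap B(z,\eta)$ satisfies $|u_0-z|\le Ce^{-\gamma n}$.

**Theorem 4.** Suppose that $S$ is $C^\infty$ and that:

* (i) at each fixed point $z\in K$, the essential spectral radius of $DS(z)$ is less than $1$;
* (ii) for every $\varepsilon>0$ there is $M$ such that every finite orbit in $K$ can be cut into at most $M$ consecutive blocks of diameter at most $\varepsilon$.

Let $m_K(z)$ be the number of eigenvalues of $DS(z)$ of modulus $\ge1$, with algebraic multiplicity. If $z$ is a source, count only those of modulus $>1$. Then
$$\dim_BK\le\max_z m_K(z).$$

Section 6 shows that $C^\infty$ cannot be replaced by any $C^r$, and that (ii) cannot be replaced by the existence of a strict Lyapunov function. Those examples are maps. I do not know whether the extra hypotheses of Theorem 2 are necessary for equation (1) itself.

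**Corollary 5.** Let $\Omega\subset\mathbb R^N$, $N\le3$, be smooth and bounded. Let $F\in C^\infty(\mathbb R^k)$, $h\in L^2$ and $\gamma>0$. Suppose that
$$u_{tt}+\gamma u_t-\Delta u+\nabla F(u)=h,\qquad u|_{\partial\Omega}=0,$$
has a global attractor $\mathcal A$ in $H^1_0\times L^2$ that is bounded in $H^2\times H^1$, as it does under the usual dissipativity and growth conditions. If all equilibria are nondegenerate, then $\dim_B\mathcal A$ equals their maximal Morse index. In particular it does not depend on $\gamma$.

The proof of Theorem 4 shows that $K$ lies within $O(e^{-n})$ of the union of $e^{\varepsilon n}$ polynomial images of $\mathbb R^m$, whose degrees do not depend on $n$. The use of Taylor polynomials and semialgebraic geometry is inspired by Yomdin [Y]. Exponentially small Bowen balls appear in work of Thieullen and in [BR]. Following an orbit from a long stay near an equilibrium is an idea from the theory of regular attractors [BV].

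## 2. Proof of Theorem 4

In this section $Z$ is the set of fixed points in $K$, and $\mathcal N(r)$ is the least number of sets of diameter at most $r$ that cover $K$.

By compactness, each derivative of $S$ is bounded on some uniform neighbourhood of $K$. Fix $\ell\ge1$ such that $\|DS\|\le e^\ell$ near $K$ and $S|_K$ is $e^\ell$-Lipschitz.

**Lemma 6.** Given finitely many open balls covering $Z$, there is $M$ such that every finite orbit in $K$ can be cut into at most $M$ blocks, each of which is a single term or lies in one of the balls.

*Proof.* By compactness there is $\varepsilon>0$ such that, if $u\in K$ and $|Su-u|\le\varepsilon$, then $\bar B(u,\varepsilon)$ lies in one of the balls. Apply (ii) with this $\varepsilon$. ∎

### 2.1 Orbits near a fixed point

**Lemma 7.** Let $z\in Z$ and $T=DS(z)$. Let $\theta$ exceed the essential spectral radius of $T$, and suppose that $T$ has no spectrum of modulus $\theta$. Let $P$ be the finite-rank spectral projection for the spectrum of modulus $>\theta$. There are $\eta,C>0$ such that, for every $n$ and every orbit $u_0,\dots,u_n$ in $B(z,\eta)$:

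* (a) any other orbit $v_0,\dots,v_n$ in $B(z,\eta)$ satisfies
$$|u_j-v_j|\le C\theta^j\big(|u_0-v_0|+\theta^{-n}|P(u_n-v_n)|\big);$$
* (b) if $C\max(1,\theta^n)|x-u_0|\le\eta$, there is $v\in x+PX$ with $|S^jv-u_j|\le C\theta^j|x-u_0|$ for $0\le j\le n$.

*Proof.* This is the Lyapunov–Perron argument. Put $Q=I-P$ and $\|w\|_\theta=\max_j\theta^{-j}|w_j|$. The problem
$$w_{j+1}=Tw_j+h_j,\qquad Qw_0=\xi,\qquad Pw_n=\zeta$$
has the unique solution
$$w_j=T^j\xi+T^{j-n}\zeta+\sum_{i<j}T^{j-1-i}Qh_i-\sum_{j\le i<n}T^{j-1-i}Ph_i,$$
where negative powers are taken on $PX$. Summing geometric series gives
$$\|w\|_\theta\le C_0\big(|\xi|+\theta^{-n}|\zeta|+\|h\|_\theta\big),$$
with $C_0$ independent of $n$.

Choose $\eta$ so that $\|DS-T\|\le1/(2C_0)$ on $B(z,2\eta)$. The sequence $u_j+w_j$ is an orbit exactly when $h_j=S(u_j+w_j)-S(u_j)-Tw_j$. Absorbing $\|h\|_\theta$ gives (a).

For (b), take $\xi=Q(x-u_0)$ and $\zeta=0$. With this $h$, the solution formula is a contraction of the ball $\|w\|_\theta\le2C_0|\xi|$. Its fixed point gives $v=u_0+w_0\in x+PX$. ∎

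**Lemma 8.** For each $z\in Z$ there are $\eta,\delta,C>0$ and affine subspaces $\Pi_z(x)$, $x\in X$, of dimension $m_K(z)$, with the following property. Let $n\ge C$, let $u_0,\dots,u_n$ be an orbit in $K\cap B(z,\eta)$, and let $|x-u_0|\le1/C$. Then some $v\in\Pi_z(x)$ satisfies
$$|S^jv-u_j|\le C\big(e^{-\delta j}|x-u_0|+e^{-\delta n}\big),\qquad0\le j\le n.$$

*Proof.* If $z$ is not a source, use Lemma 7(b) with $\theta=e^{-\delta}$, $\delta$ small, and put $\Pi_z(x)=x+PX$.

If $z$ is a source, take $\theta=e^\delta$ with $\delta\le\gamma/2$ small, and put $\Pi_z(x)=z+PX$. Since $\theta^n|z-u_0|\le Ce^{-\delta n}$, Lemma 7(b) applies for large $n$ with $z$ in place of $x$. ∎

### 2.2 Counting orbits

**Lemma 9.** For every $\varepsilon>0$, every sufficiently small $\alpha>0$ and all large $n$, there is a set $Y_n\subset K$ with $\#Y_n\le e^{\varepsilon n}$ such that for each $u\in K$ some $x\in Y_n$ satisfies
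$$|S^ju-S^jx|\le e^{-\alpha n},\qquad 0\le j\le n.$$

*Proof.* Given $\kappa>0$, cover $Z$ by finitely many balls from Lemma 7, each with its own $\theta\in(e^{-\kappa},1)$. Let $\theta_0<1$ be the largest of these numbers, and take $M$ from Lemma 6.

*Step 1: $\dim_BK<\infty$.* Take $\kappa=1$. A block decomposition of $u,\dots,S^nu$ remains valid for all initial points in a neighbourhood of $u$ in $K$. For two such points $v,v'$, apply Lemma 7(a) on the blocks and the Lipschitz bound between them. This gives
$$|S^nv-S^nv'|\le C\theta_0^n|v-v'|+C|\Phi(v)-\Phi(v')|,$$
with $C$ independent of $n$. Here $\Phi(v)$ lists the projections $PS^bv$ at the ends $b$ of the blocks with more than one term. It is a Lipschitz map into a finite-dimensional space.

Fix $n$ with $C\theta_0^n\le1/4$, and cover $K$ by finitely many such neighbourhoods. For small $r$, any subset of $K$ of diameter at most $r$ then splits into boundedly many pieces whose $S^n$-images have diameter at most $r/2$. Since $S^nK=K$, we get $\mathcal N(r/2)\le C\mathcal N(r)$. So $\dim_BK<\infty$. Fix $D>\dim_BK$.

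*Step 2.* Now take $\kappa=\varepsilon/(8D)$. By Lemma 7(a), two orbits that lie in the same ball at times $a,\dots,b$ satisfy
$$|u_j-v_j|\le C_1e^{\kappa(b-a)}\big(|u_a-v_a|+|u_b-v_b|\big),\qquad a\le j\le b,$$
where $C_1\ge1$.

For each orbit $u_0,\dots,u_n$, record its blocks and their balls. For each block $[a,b]$, also record the cells containing $u_a$ and $u_b$ in a fixed minimal partition of $K$ into sets of diameter at most $e^{-\alpha n-\kappa(b-a)}/(2C_1)$.

Orbits with the same record stay within $e^{-\alpha n}$ of each other. The number of records is at most
$$C(n+1)^Me^{2D(M\alpha+\kappa)n}.$$
If $\alpha\le\kappa/M$ and $n$ is large, this is at most $e^{\varepsilon n}$. Choose one initial point for each record that occurs. ∎

### 2.3 Polynomials of bounded degree

**Lemma 10.** For each $\alpha\in(0,1]$ there is $q$ with the following property. For all large $n$ and all $x\in K$, there is a polynomial map $p:X\to X$ of degree at most $q$ such that
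$$|S^nv-p(v)|\le e^{-n}\quad\text{whenever}\quad|S^jv-S^jx|\le e^{-\alpha n}\ \text{ for }0\le j\le n.$$

*Proof.* Fix an integer $r$ with $r\alpha/2>\ell+1$. At points whose first $k$ iterates stay in a sufficiently small neighbourhood of $K$,
$$\|D^sS^k\|\le C_se^{\ell sk},\qquad1\le s\le r,\tag{2}$$
with $C_1=1$. This follows by induction on $s$. For $s\ge2$, the chain rule and the lower-order bounds give $\|D^sS^{k+1}\|\le e^\ell\|D^sS^k\|+Ce^{\ell sk}$, and summing gives (2).

Write $n=k_1+\dots+k_J$ with $k_i\le\alpha n/(2\ell)$ and $J\le\lceil4\ell/\alpha\rceil$. Put $t_i=k_1+\dots+k_i$ and $B_i=B(S^{t_{i-1}}x,2e^{-\alpha n})$. The first $k_i$ iterates of $B_i$ stay within $2e^{-\alpha n/2}$ of $K$, so (2) applies.

Let $p_i$ be the Taylor polynomial of $S^{k_i}$ of degree $r-1$ at the centre of $B_i$. On $B_i$,
$$|S^{k_i}-p_i|\le C_re^{\ell rk_i}(2e^{-\alpha n})^r\le\tau:=2^rC_re^{-r\alpha n/2}.$$

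Put $\tilde v_0=v$ and $\tilde v_i=p_i(\tilde v_{i-1})$. For large $n$ we have $J\tau e^{\ell n}<e^{-n}\le e^{-\alpha n}$. We claim that
$$|\tilde v_i-S^{t_i}v|\le i\tau e^{\ell t_i}.$$
Indeed, the bound for $i-1$ places both $\tilde v_{i-1}$ and $S^{t_{i-1}}v$ in $B_i$. There $S^{k_i}$ is $e^{\ell k_i}$-Lipschitz, which gives the bound for $i$.

So $p=p_J\circ\dots\circ p_1$ works. Its degree is at most $r^{\lceil 4\ell/\alpha\rceil}$. ∎

**Lemma 11.** If $p:\mathbb R^m\to X$ is a polynomial of degree at most $q$, then $p(\mathbb R^m)\cap B(0,R)$ can be covered by $C(m,q)(1+R/\rho)^m$ balls of radius $\rho$.

*Proof.* The coefficients of $p$ span a space of dimension $k\le\binom{m+q}{m}$. By John's theorem its norm is Euclidean up to a factor $\sqrt k$. By the Tarski–Seidenberg theorem, $p(\mathbb R^m)$ is a semialgebraic set of dimension at most $m$, described by polynomials whose number and degrees are bounded in terms of $m$ and $q$.

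We now use Vitushkin's bound [YC, Ch. 5]. The part of a semialgebraic subset of $\mathbb R^k$ of dimension at most $m$ that lies in a ball of radius $R$ can be covered by $C(1+R/\rho)^m$ balls of radius $\rho$. The constant depends only on $k$ and on the number and degrees of the defining polynomials, and not on their coefficients. ∎

### 2.4 Conclusion

Let $m=\max_Zm_K$, which is finite by (i), compactness and upper semicontinuity of the spectrum. Cover $Z$ by finitely many balls $B(z,\eta_z)$, $z\in Z_0$, from Lemma 8, with common constants $\delta$ and $C$. Take $M$ from Lemma 6, and an integer $\Lambda\ge2$ with $\delta(\Lambda-1)\ge\ell+1$.

With $M$ and $\Lambda$ fixed, let $\varepsilon>0$. Take $\alpha\le1/\Lambda$ as in Lemma 9, and let $n$ be large.

Any $y\in K$ has a backward orbit $(y_{-j})$ in $K$ with $y_0=y$. Apply Lemma 6 on the time interval $[-\Lambda^Mn,0]$. Two consecutive times among the $M+1$ times $-\Lambda^in$, $0\le i\le M$, belong to the same block. So there are
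$$a\in\{\Lambda n,\dots,\Lambda^Mn\},\qquad b=a/\Lambda,\qquad z\in Z_0,$$
such that $u_j:=y_{j-a}$ lies in $B(z,\eta_z)$ for $0\le j\le a-b$. Note that
$$\delta(a-b)\ge(\ell+1)b,\qquad b\ge\max(n,\alpha a).$$

Choose $x\in Y_a$ with $|S^jx-u_j|\le e^{-\alpha a}$ for $0\le j\le a$. Lemma 8 gives $v\in\Pi_z(x)$ with
$$|S^jv-u_j|\le2Ce^{-\alpha a}\quad(j\le a-b),\qquad|S^{a-b}v-u_{a-b}|\le2Ce^{-(\ell+1)b}.$$
During the remaining $b$ steps the error grows by at most $e^{\ell b}$, so it stays below $2Ce^{-b}$. Hence
$$|S^av-y|\le2Ce^{-n},\qquad|S^jv-S^jx|\le e^{-\alpha a/2}\quad(0\le j\le a).$$

Apply Lemma 10 with $\alpha/2$ and $a$. It gives a polynomial $p_{a,x}$, of degree bounded independently of $n$, such that $y$ lies within $(2C+1)e^{-n}$ of $p_{a,x}(\Pi_z(x))$.

There are at most $M\,\#Z_0\,e^{\varepsilon\Lambda^Mn}$ triples $(a,z,x)$. Lemma 11 therefore gives
$$\mathcal N(C'e^{-n})\le C_\varepsilon\,e^{(m+\varepsilon\Lambda^M)n}.$$
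Thus $\dim_BK\le m+\varepsilon\Lambda^M$. Since $\Lambda$ and $M$ do not depend on $\varepsilon$, Theorem 4 follows. ∎

**Lemma 12.** Condition (ii) holds in each of the following cases.

* (a) The lengths $\sum_j|S^{j+1}u-S^ju|$ are bounded uniformly in $u\in K$.
* (b) $Z$ is totally disconnected, and some continuous $\mathcal E:K\to\mathbb R$ satisfies $\mathcal E(Su)<\mathcal E(u)$ for all $u\notin Z$.

*Proof.* (a) Start a new block whenever the length of the current block would exceed $\varepsilon$.

(b) Cover $Z$ by finitely many open sets of diameter at most $\varepsilon$ with disjoint closures. By compactness there is $c>0$ such that $u$ and $Su$ lie in the same one of these sets whenever $\mathcal E(u)-\mathcal E(Su)<c$. Cut the orbit at all other steps. There are at most $(\max\mathcal E-\min\mathcal E)/c$ of them. ∎

## 3. The equation near $\mathcal I$

In case (H2b), multiply $g''$ by a cutoff in $s$ that equals $1$ for $|s|\le\sup_{\mathcal I}\|u\|_\infty+1$, keeping $g(\cdot,0)$ and $g'(\cdot,0)$. This changes nothing within $L^\infty$-distance $1$ of $\mathcal I$.

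In both cases we now have $|g''|\le C(1+|s|^3)$, and the energy
$$\mathcal E(u)=\int_\Omega\Big(\tfrac12|\nabla u|^2-\int_0^ug(x,s)\,ds\Big)dx$$
is $C^1$ on $H^1_0$. Equation (1) reads $u_t=-\mathcal E'(u)$ in $H^{-1}$. The difference $w=v-u$ of two solutions satisfies
$$w_t=\Delta w+Vw,\qquad V=\int_0^1g'(x,u+\tau w)\,d\tau.\tag{3}$$

We use two standard inequalities. Put $\nu=N/(2\sigma)<1$. The Gagliardo–Nirenberg inequality, summed over unit cubes, gives
$$\int|V|\phi^2\le C\|V\|_U\|\phi\|_{H^1}^{2\nu}\|\phi\|_2^{2-2\nu},\qquad\phi\in H^1_0.\tag{4}$$
Next, if $w_t=\Delta w+Vw+h$, $p\ge2$ and $\phi=|w|^{p/2}$, then
$$\frac d{dt}\|\phi\|_2^2+2\|\nabla\phi\|_2^2\le p\int|V|\phi^2+p\int|h|\phi^{2-2/p}.\tag{5}$$
As usual, the estimates drawn from (5) are justified by testing with $w\min(|w|,k)^{p-2}$ and letting $k\to\infty$.

**Lemma 13.** After decreasing $\sigma$ within the range allowed by (H1), $\mathcal I$ is bounded in $L^{4\sigma}$.

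*Proof.* Case (H2b) is clear. In case (H2a) we follow the idea of Brezis and Kato. The potentials in (3) satisfy $|V|\le|g'(\cdot,0)|+C(1+u^4+v^4)$. The set $\{u^4:u\in\mathcal I\}$ is compact in $L^{3/2}$, so its elements split uniformly into a bounded part and a part that is small in $L^{3/2}$. By Sobolev's inequality and (4), for every $\varepsilon>0$,
$$\int|V|\phi^2\le\varepsilon\|\nabla\phi\|_2^2+C_\varepsilon\|\phi\|_2^2,\tag{6}$$
uniformly over solutions in $\mathcal I$.

Use (5) with $h=0$ and $p=6$. It bounds $\int_0^1\|w\|_{18}^6\,dt$, hence $\|w(t_0)\|_{18}$ for some $t_0\in(0,1)$. Then (5) with $p=18$ bounds $\|w(1)\|_{18}$. By invariance, $\mathcal I-\mathcal I$ is bounded in $L^2\cap L^{18}$.

A solution $u$ in $\mathcal I$ also solves $u_t=\Delta u+Vu+h$, with $h=g(\cdot,0)$ and $V$ satisfying (6). Since $2\le q'<6$, we can choose $p\in(2,6]$ with $2\le(2-2/p)q'\le6$. The last term of (5) is then at most $C\|\phi\|_{H^1}^{2-2/p}$ and can be absorbed. So $u(t)\in L^{3p}$ for some $t$. Hence $\mathcal I$ is bounded in $L^2\cap L^{3p}$, and $3p>6$. ∎

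It follows that the potentials in (3) are uniformly bounded in $U$, and that
$$\|g'(\cdot,u)-g'(\cdot,v)\|_U\le C\|u-v\|_\infty\tag{7}$$
on the convex hull of $\mathcal I$.

Moreover $|g'(\cdot,u)-g'(\cdot,0)|\le C(|u|+u^4)\in L^{4\sigma}+L^\sigma$. This difference is therefore a $U$-limit of bounded functions with bounded support. By (4) and Rellich's theorem it is relatively form compact. By Weyl's theorem, $L_u$ and $L_0$ have the same essential spectrum. In particular $m(z)$ and $d_L(z)$ are finite.

Put
$$X=H^1_0\cap L^\infty,\qquad\mathcal X=C([0,1];H^1_0)\cap L^\infty((0,1)\times\Omega).$$
Let $\mathcal U$ be the space of measurable $V(t,x)$ with $\operatorname{ess\,sup}_{0<t<1}\|V(t)\|_U<\infty$. For $0<t\le1$,
$$\|e^{t\Delta}(Vw)\|_X\le Ct^{-(1+\nu)/2}\|V\|_U\|w\|_X.$$
The $L^\infty$ part holds because the Dirichlet heat kernel is dominated by the Gaussian. The $H^1$ part follows by duality from
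$$\Big|\int Vw\phi\Big|\le C\|V\|_U\|w\|_{H^1}\|\phi\|_{H^1}^\nu\|\phi\|_2^{1-\nu},$$
which is a consequence of (4). Therefore
$$\mathcal K(V,w)(t)=\int_0^te^{(t-s)\Delta}V(s)w(s)\,ds$$
is a bounded bilinear map $\mathcal U\times\mathcal X\to\mathcal X$. The operator $\mathcal K(V,\cdot)$ is a contraction in a norm with weight $e^{-\lambda t}$, $\lambda$ large. So $I-\mathcal K(V,\cdot)$ is invertible, uniformly for bounded $V$.

**Lemma 14.** Uniformly for $V$ bounded in $\mathcal U$, weak solutions of $w_t=\Delta w+Vw$ satisfy
$$\sup_{0\le t\le1}\|w(t)\|_2+\|w(1)\|_X\le C\|w(0)\|_2.$$

*Proof.* By (4) and (5),
$$\frac d{dt}\|\phi\|_2^2+\|\phi\|_{H^1}^2\le Cp^{1/(1-\nu)}\|\phi\|_2^2\qquad\text{for all }p\ge2.$$
The case $p=2$ gives uniqueness, the $L^2$ bound, and a time $t_0\in(1/2,1)$ with $\|w(t_0)\|_{H^1}\le C\|w(0)\|_2$. Since the constant grows polynomially in $p$, Moser's iteration gives $\|w(t)\|_\infty\le C\|w(0)\|_2$ on $[1/2,1]$. Invertibility of $I-\mathcal K(V,\cdot)$ carries the bound in $X$ from $t_0$ to $1$. ∎

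Thus (1) defines a semiflow $S_t$ on $\mathcal I$. Put $S=S_1$. Then
$$\|Su-Sv\|_X\le C\|u-v\|_2,\qquad u,v\in\mathcal I.\tag{8}$$
Since $S\mathcal I=\mathcal I$, the set $\mathcal I$ is a compact subset of a translate of $X$. Its topology and its dimensions are the same for $L^2$, $H^1_0$ and $X$.

**Lemma 15.** Solutions in $\mathcal I$ satisfy $\mathcal E(u(0))-\mathcal E(u(t))=\int_0^t\|u_t\|_2^2$. With $D(u)=(\mathcal E(u)-\mathcal E(Su))^{1/2}$,
$$\|Su-S^2u\|_X+\|\mathcal E'(Su)\|_{H^{-1}}\le CD(u).\tag{9}$$

*Proof.* The quotient $w_h=(u(\cdot+h)-u)/h$ solves a linear equation as in Lemma 14. It is bounded in $H^{-1}$ uniformly in $t$ and $h$. Put $A_h=\sup_{t\in\mathbb R}\|w_h(t)\|_{H^1}<\infty$. Lemma 14 and $\|w\|_2^2\le\|w\|_{H^1}\|w\|_{H^{-1}}$ give $A_h\le CA_h^{1/2}$. So $u$ is Lipschitz into $H_0^1$, and the chain rule gives the energy identity.

It follows that $\|u-Su\|_2\le D(u)$, so (8) bounds the first term of (9). For $0<h<1/2$,
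$$\|w_h(1)\|_2\le C\int_0^{1/2}\|w_h\|_2\,dt\le CD(u).$$
Letting $h\to0$ bounds the second term. ∎

In particular, the fixed points of $S$ in $\mathcal I$ are exactly the equilibria, and $\mathcal E$ decreases strictly at all other points. The maximum of $\mathcal E$ on $\mathcal I$ is attained in $Z$.

**Lemma 16.** If $g$ is smooth (analytic), then $S$ extends to a $C^\infty$ (analytic) map on an $X$-neighbourhood of $\mathcal I$. For $z\in Z$ we have $DS(z)=e^{-L_z}|_X$. This operator has essential spectral radius less than $1$. It has $m(z)$ eigenvalues of modulus $\ge1$, of which $i(z)$ have modulus $>1$.

*Proof.* Fix a solution $u$ in $\mathcal I$. The function $u+w$ is a solution on $[0,1]$ if
$$w=e^{t\Delta}w_0+\mathcal K(W(w),w),\qquad W(w)=\int_0^1g'(x,u+\tau w)\,d\tau.$$
For $|s|\le1$ and $k\ge2$ we have $|\partial_s^kg(x,u+s)|\le CC_k(1+u^4)$, and $1+u^4\in\mathcal U$ by Lemma 13. By Taylor's formula, $W$ is a $C^\infty$ (analytic) map from a neighbourhood of $0\in\mathcal X$ into $\mathcal U$.

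The linearization of the equation at $w=0$ is $I-\mathcal K(W(0),\cdot)$, which is invertible. The implicit function theorem gives local extensions of $S$ and the formula for $DS(z)$. The extensions agree on overlaps, by uniqueness.

By Lemma 14, $e^{-L_z}$ maps $L^2$ boundedly into $X$. Hence the spectral projection $P$ of $L_z$ for $(-\infty,0]$ acts on $X$, and
$$\|e^{-nL_z}(I-P)\|_{X\to X}\le Ce^{-(n-1)\mu_{m(z)+1}(z)}.$$
This proves the spectral assertions. ∎

## 4. Proof of Theorem 1

By (4) and (7), each $\mu_j$ is continuous on $\mathcal I$. Since $Z$ is compact and $\Sigma_d$ is convex in $d$, $\sup_Zd_L$ is finite.

Take $d=n+s>\sup_Zd_L$ with $0<s<1$. Then $\Sigma_d>0$ on $Z$. By compactness, $\Sigma_d\ge c-C\|\mathcal E'\|_{H^{-1}}^2$ on $\mathcal I$ for some $c>0$. The energy identity gives
$$\int_0^t\Sigma_d(S_\tau u)\,d\tau\ge ct-C.$$

Let $T=T(u,t)$ be the solution operator in $L^2$ of the equation linearized along $S_\tau u$. Let $a_1\ge a_2\ge\cdots$ be its singular values, defined by min–max. The trace formula [T, Ch. V] states that $a_1\cdots a_k\le\exp(-\int_0^t\Sigma_k(S_\tau u)\,d\tau)$. Using it for $k=n$ and $k=n+1$, we get
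$$a_1\cdots a_na_{n+1}^s\le Ce^{-ct},\qquad\|T\|\le e^{Ct}.\tag{10}$$
Compare (3) with the linearized equation, using the $L^2$ energy estimate, (4) and (7). For fixed $t$ this gives, uniformly on $\mathcal I$,
$$\|S_tv-S_tu-T(v-u)\|_2\le C_t\sup_{\tau\le t}\|S_\tau v-S_\tau u\|_\infty\,\|v-u\|_2=o(\|v-u\|_2).\tag{11}$$

We finish with a version of the covering argument of [H, CI] that does not need $T$ to be compact. If $\rho>0$ and $\rho\ge a_{n+1}$, the image under $T$ of the unit ball is covered by
$$k(u,\rho)\le C_n\prod_{j\le n}\max(1,a_j/\rho)$$
balls of radius $2\rho$. Indeed, it lies within $\rho$ of an ellipsoid whose semiaxes are the $a_j>\rho$.

Let $\rho(u)$ be the least integer power of $2$ that is at least $\max(a_{n+1},e^{-\Lambda t})$, where $\Lambda$ is a large constant. Then
$$k(u,\rho(u))\,\rho(u)^d\le Ce^{-ct}.$$
If $a_{n+1}\ge e^{-\Lambda t}$, this follows from the first bound in (10). Otherwise it follows from the second, because $s>0$ and $\Lambda$ is large.

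The function $\rho(u)$ takes $O(t)$ values $\rho_i$. Put $k_i=Ce^{-ct}\rho_i^{-d}$. Fix $t$ so large that $6\rho_i\le1/2$ and $\sum_ik_i(6\rho_i)^d\le1$.

By (11), for small $r$, a subset of $\{u:\rho(u)=\rho_i\}$ of diameter at most $r$ is mapped by $S_t$ into at most $k_i$ sets of diameter at most $6\rho_ir$. So the $L^2$ covering numbers of $\mathcal I=S_t\mathcal I$ satisfy, for small $r$,
$$\mathcal N(r)\le\sum_ik_i\,\mathcal N\big(r/(6\rho_i)\big).$$
By induction on the scale, $r^d\mathcal N(r)$ stays bounded as $r\to0$. Hence $\dim_B\mathcal I\le d$.

Finally, extension by zero and the Lieb–Thirring inequality [FLW] give
$$\sum_j(\lambda-\mu_j(z))_+\le L_{1,N}\int_\Omega(g'(x,z)+\lambda)_+^{1+N/2}dx.$$
Since $\Sigma_d\ge d\lambda-\sum_j(\lambda-\mu_j)_+$, the second inequality of the theorem follows. ∎

## 5. Proofs of Theorem 2 and the corollaries

### Proof of Theorem 2

By Lemma 16 and Theorem 4, applied to a translate of $\mathcal I$, it suffices to verify (ii). If $Z$ is totally disconnected, this is Lemma 12(b).

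Suppose that $g$ is analytic. We verify Lemma 12(a) by Simon's method [S]. Put
$$R(v)=\|v-Sv\|_X+\|\mathcal E'(v)\|_{X^*}.$$
We claim that for each $z\in Z$ there is $\theta\in(0,1/2]$ such that, for $v$ near $z$ in $z+X$,
$$|\mathcal E(v)-\mathcal E(z)|^{1-\theta}\le CR(v).\tag{12}$$

The energy is analytic near $z$ in $z+X$. This follows as in Lemma 16 from (4) and the formula
$$\mathcal E(z+w)=\mathcal E(z)+\tfrac12\|\nabla w\|_2^2-\int_\Omega w^2\int_0^1(1-\tau)g'(x,z+\tau w)\,d\tau\,dx.$$

Let $P_0$ be the $L^2$ projection onto $\ker L_z\subset X$, and put $\Psi(v)=v-Sv+P_0(v-z)$. Then $D\Psi(z)=I-(e^{-L_z}-P_0)$ is invertible on $L^2$. It is also invertible on $X$, since $e^{-L_z}-P_0$ maps $L^2$ into $X$. So $\Psi$ has an analytic local inverse.

The function $\Gamma=\mathcal E\circ\Psi^{-1}|_{\ker L_z}$ is analytic near $0$ in a finite-dimensional space. Łojasiewicz's inequality gives $\theta\in(0,1/2]$ with
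$$|\Gamma(\xi)-\Gamma(0)|^{1-\theta}\le C|\nabla\Gamma(\xi)|\quad\text{near }0.$$
For $v$ near $z$, put $\xi=P_0(v-z)$. Then $\|v-\Psi^{-1}(\xi)\|_X\le CR(v)$. Hence $\|\mathcal E'\|_{X^*}\le CR(v)$ on the segment joining these two points. It follows that $|\nabla\Gamma(\xi)|\le CR(v)$ and $|\mathcal E(v)-\Gamma(\xi)|\le CR(v)^2$. This proves (12).

Cover $Z$ by finitely many neighbourhoods on which (12) holds. On the rest of $\mathcal I$, $R$ has a positive lower bound. So there are numbers $c_1,\dots,c_k$ and a single $\theta\in(0,1/2]$ with
$$\min_i|\mathcal E(v)-c_i|^{1-\theta}\le CR(v),\qquad v\in\mathcal I.$$

Apply this to $v=Su$ and use (9). Since $D$ is bounded and $2(1-\theta)\ge1$, we obtain
$$\min_i|a-c_i|^{1-\theta}\le CD(u)\qquad\text{for all }a\in[\mathcal E(Su),\mathcal E(u)].$$
This interval has length $D(u)^2$. Therefore
$$\|Su-S^2u\|_X\le CD(u)\le C'\int_{\mathcal E(Su)}^{\mathcal E(u)}\sum_i|a-c_i|^{\theta-1}\,da.$$
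The integrand is locally integrable and $\mathcal E$ is bounded on $\mathcal I$. Summing along an orbit bounds its length uniformly. This proves $\dim_B\mathcal I\le\max_Zm$.

For consequence 1, put $V=g'(\cdot,z)_+$, extended by zero. For each $\varepsilon>0$, the form of $-\Delta-(1+\varepsilon)V$ on $\mathbb R^N$ is negative definite on the nonpositive spectral subspace of $L_z$. The Cwikel–Lieb–Rozenblum inequality [FLW] bounds the dimension of such a subspace by $L_{0,N}\int((1+\varepsilon)V)^{N/2}$. Let $\varepsilon\to0$.

For consequence 2, a global attractor contains the local strong unstable manifold of each $z\in Z$, which has dimension $i(z)$ [BV]. Hence
$$\max_Z i\le\dim_H\mathcal I\le\dim_B\mathcal I\le\max_Zm=\max_Zi.\qquad∎$$

### Proof of Corollary 3

It is standard that $\mathcal A$ is compact in $H_0^1$ and that $|u|\le\sqrt\lambda$ on it. So (H1) and (H2b) hold, and $g$ is analytic. By the preceding proof, Theorem 4 applies.

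Let $k=\#\{j:\lambda_j<\lambda\}=i(0)$. The strong unstable manifold of $0$ gives $\dim_H\mathcal A\ge k$. It remains to show that $m_K\le k$ on $Z$. Let $P$ be the projection onto the first $k$ eigenfunctions.

Let $z\in Z\setminus\{0\}$ and $\psi\in H^1_0\cap\ker P$. Then
$$\langle L_z\psi,\psi\rangle=\big(\|\nabla\psi\|_2^2-\lambda\|\psi\|_2^2\big)+3\int z^2\psi^2,$$
and both terms are nonnegative. If both vanish, then $-\Delta\psi=\lambda\psi$ and $\psi$ vanishes on a set of positive measure. Since $\psi$ is real analytic and $\Omega$ is connected, $\psi=0$. So the form is positive on a subspace of codimension $k$, and $m(z)\le k$.

We now show that $0$ is a source. Equilibria have $\mathcal E(z)=-\frac14\int z^4\le0$, so $\mathcal E\le0$ on $\mathcal A$. With $y=\|Pu\|_2^2$, this gives $\|u\|_4^4\le2\lambda y$. If $k=0$, it follows that $\mathcal A=\{0\}$. Otherwise, along solutions in $\mathcal A$,
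$$\tfrac12y'\ge(\lambda-\lambda_k)y-\|u\|_4^3\|Pu\|_4\ge(\lambda-\lambda_k)y-Cy^{5/4}.$$
So if $y(n)$ is small, then $y(t)\le e^{-(\lambda-\lambda_k)(n-t)}y(n)$ for all $t\le n$. By (8),
$$\|u(0)\|_X\le C\|u(-1)\|_2\le Cy(-1)^{1/4}\le Ce^{-(\lambda-\lambda_k)n/4}.$$
Thus $0$ is a source and $m_K(0)=k$. ∎

### Proof of Corollary 5

Let $A$ be the Dirichlet operator $-\Delta$, and put $X=D(A^{7/8})\times D(A^{3/8})$. The attractor is compact in $X$, and $D(A^{7/8})\subset H^1_0\cap L^\infty$.

Translate by an equilibrium $z_0$. The map $w\mapsto\nabla F(z_0+w)-\nabla F(z_0)$ is $C^\infty$ from $H^1_0\cap L^\infty$ into $H^1_0\subset D(A^{3/8})$. Hence the time-one map is $C^\infty$ near $\mathcal A$ in $X$.

At an equilibrium $z$, use the eigenbasis of $A+F''(z)$, an operator with the same domain as $A$. The linearized equation splits into the equations $\ddot v+\gamma\dot v+\mu_jv=0$. The modes with $\mu_j>0$ decay at a uniform exponential rate. Each $\mu_j<0$ gives one growing and one decaying solution. So (i) holds, and $m_K(z)$ is the Morse index.

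The equilibria are hyperbolic, hence finite in number, and the energy is a strict Lyapunov function. Lemma 12(b) and Theorem 4 give the upper bound in $X$, and therefore in $H_0^1\times L^2$. Unstable manifolds give the lower bound. ∎

## 6. Sharpness of the hypotheses of Theorem 4

**Example 1: $C^r$ is not enough.** Fix an integer $r\ge1$. Let $\varphi$ be smooth and increasing, with $\varphi(x)=2x$ for $|x|\le1/4$, $\varphi(x)>x$ on $(0,1)$, $\varphi(1)=1$ and $0<\varphi'(1)<1$.

Let $\psi\ge0$ be a sum of disjoint rescaled copies of a smooth bump, supported in $[1,2]$. For each $k\ge2$, use $\lfloor2^k/k^2\rfloor$ bumps of width $2^{-k}$ and height $2^{-(r+1)k-2}$. Then $\psi\in C^r$.

With $p=(10,0)$, define
$$\begin{aligned}S(x,y)&=(\varphi(x),y/2)&&\text{near }[0,1]\times[0,2],\\ S(p+(s,t))&=p+(4s,t/2)&&\text{near }p+[0,\tfrac12]\times\{0\},\\ S(p+(s,t))&=(\psi(s)+t,s)&&\text{near }p+[1,2]\times\{0\}.\end{aligned}$$
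Let $K$ consist of $p$, the segment $[0,1]\times\{0\}$, and all forward images of the segments $p+4^{-j}[1,2]\times\{0\}$, $j\ge0$.

Then $K$ is compact, $S(K)=K$, and orbits have uniformly bounded length. There are three fixed points, all hyperbolic and of index at most $1$.

After $(r+1)k$ steps, the bumps of level $k$ become arcs of horizontal extent $1/4$. They lie in separate horizontal strips of height $\rho=2^{-(r+2)k}$. Hence $\mathcal N(\rho)\ge c\rho^{-1}2^k/k^2$ for large $k$, and
$$\dim_BK\ge1+\frac1{r+2}>1=\dim_HK.$$

**Example 2: a strict Lyapunov function is not enough.** Choose smooth functions $a_1,\dots,a_k$ on $\mathbb T=\mathbb R/\mathbb Z$ with positive means, such that the sets $\{a_j\ge0\}$ are disjoint. View $\mathbb T\times\mathbb R\times\mathbb R^k$ as an open subset of $\mathbb R^{k+2}$, and put
$$G(\theta,s,y)=\big(\theta+s,\ s+s^3,\ (e^{a_j(\theta)}y_j)_j\big),\qquad Q=\{(0,\tfrac12)\}\times[0,1]^k.$$

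Along $G^{-n}Q$, the coordinate $s$ decreases and is asymptotic to $(2n)^{-1/2}$. By Fejér's criterion the coordinate $\theta$ is equidistributed. Hence $G^{-n}Q$ approaches the circle of fixed points $\Gamma=\{s=0,\ y=0\}$.

Choose a point $p$ with $s=1$, and put
$$K=\Gamma\cup\{p\}\cup\bigcup_{n\ge0}G^{-n}Q.$$
Let $S\equiv p$ near $Q\cup\{p\}$, and let $S=G$ near the rest of $K$.

Then $S$ is $C^\infty$, $K$ is compact, $S(K)=K$, and $-s$ is a strict Lyapunov function. At every fixed point $m_K\le3$. Yet $\dim_HK\ge k$, and $k$ is arbitrary.
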